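\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newenvironment{pf}{\par\noindent\underline{Proof}\quad}{$\;\diamond$\par\medskip}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\x}{\mathbf x}
\newcommand{\p}{\mathbf p}
\newcommand{\M}{\mathbf M}
\newcommand{\N}{\mathbf N}
\newcommand{\e}{\varepsilon}

\title{\bf A Short Proof of the Central Limit Theorem\\ for a Class of Relativistic Diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Angst and Franchi ([AF]) proved a functional central limit theorem for a class of Minkowskian diffusions which contains the relativistic Ornstein-Uhlenbeck process and the process of Dunkel and H\"anggi. We give a short proof of their theorem, under the same hypotheses and with the same limiting variance. One ordinary differential equation, solved by comparison with an explicit barrier, provides both the approximating martingale and the limit of its bracket. The proof uses no ergodic theorem, no transition density, and not even the Markov property.
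\end{abstract}

\section{Introduction}

Debbasch, Mallick and Rivet ([DMR]), and later Dunkel and H\"anggi ([DH1], [DH2]), proposed Langevin equations for a relativistic particle in a heat bath. Whether the position of this particle becomes Brownian on large scales, and whether its mean square displacement grows linearly, were questions raised in [DR] and in [DH1], [DH2]. Angst and Franchi settled both in [AF], for a whole class of diffusions.

Their proof writes the position as a martingale plus a function $F$ of the momentum. Its hardest part, which they credit to Sch\"afke, is the solution of a singular differential equation for $F$. This takes two fixed point constructions, a Wronskian, and an asymptotic analysis at $0$ and at infinity. They then control the martingale through a polar decomposition of the momentum and the ergodic theorem, and the remainder through bounds on a transition density.

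Angst later obtained a spectral gap for the same class ([A]), and there are general central limit theorems for additive functionals ([B], [KV], [GM], [CCG]). These take an ergodic Markov process as their input. To apply them here one has to establish this ergodicity and to reach every starting point, for coefficients which are merely continuous, and possibly discontinuous at the origin. The differential equation is then still needed to express the variance.

We give here a direct proof, resting on two observations. Firstly, the equation has an explicit supersolution, so that the maximum principle solves it, with the required bounds and without any study of the homogeneous solutions. Secondly, the same supersolution serves for every non-constant spherical harmonic. The velocity has degree $1$ in the angular variable, and the bracket of the martingale involves only the degrees $0$ and $2$. Hence the proposition which produces the martingale also gives the law of large numbers for its bracket.

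Section \ref{sec.class} recalls the system $(\star)$ and the hypotheses $(\mathcal H)$ of [AF]. Section \ref{sec.behav} leads to their theorem and its corollary:

\medskip\noindent
{\bf Theorem \ref{the.main}}\quad{\it Let $(\x_t,\p_t)$ solve $(\star)$, under $(\mathcal H)$, from any initial law. As $t\to\infty$, the process $(t^{-1/2}\x_{at})_{a\ge0}$ converges in law in $C(\R_+,\R^d)$ to $(\Sigma_\beta\mathcal B_a)_{a\ge0}$, where $\mathcal B$ is a standard Brownian motion of $\R^d$ and $\Sigma_\beta$ is given by Formula \eqref{f.Sigma}.}

\medskip\noindent
{\bf Corollary \ref{cor.main}}\quad{\it From any starting point, $t^{-1}\E|\x_t|^2\to d\,\Sigma_\beta^2$ as $t\to\infty$.}

\medskip
The differential equation is solved in Section \ref{sec.proof}. Beyond basic stochastic calculus ([RY]), we use only the central limit theorem for continuous martingales, recalled in Section \ref{sec.mart}. No result of [AF] is used.

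Several ingredients are borrowed. The martingale method goes back to [GL]. The form of $F$ and the integration by parts giving \eqref{f.Sigma} are those of [AF]. An exponential Lyapunov function for this class appears in [A]. Deducing a law of large numbers from a Poisson equation is a known device (see [MST], Section 4.2), and so is comparison with a barrier (see [PW]).

\section{The class of Minkowskian diffusions}\label{sec.class}

Fix $d\ge1$ and $\beta>0$. The particle has position $\x_t\in\R^d$ and momentum $\p_t\in\R^d$ in the rest frame of the bath. Write $r=|\p|$ and $\Theta=\p/r=(\theta^1,\dots,\theta^d)$. The system is, for $1\le i\le d$:
\[
(\star)\quad\left\{\begin{array}{l}
dx^i_t=f(r_t)\,p^i_t\,dt,\\[2mm]
dp^i_t=-b(r_t)\,p^i_t\,dt+\sigma(r_t)\big(\beta[1+\eta(r_t)^2]\big)^{-1/2}\,[dW^i_t+\eta(r_t)\,\theta^i_t\,dw_t],
\end{array}\right.
\]
where $(W^1,\dots,W^d,w)$ is a standard Brownian motion of $\R^{d+1}$. The real functions $f,b,\sigma,\eta$ are continuous on $\R_+$, and for some $\e>0$ and $\e'<\beta\e/2$:
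\[
(\mathcal H)\qquad \sigma\ge\e\ \text{ on }\R_+;\qquad
g(r):=\frac{2r\,b(r)}{\sigma^2(r)}\ge\e\ \text{ for large }r;\qquad
\lim_{r\to\infty}e^{-\e'r}f(r)=0.
\]
We consider any solution of $(\star)$, on any filtered space. The value given to $\Theta$ at $\p=0$ does not matter. Indeed $\langle p^1\rangle_t$ has a positive density, so that by the occupation times formula $\{t:\p_t=0\}$ is almost surely Lebesgue-negligible.

We set
\[
h(r):=\frac{2r\,f(r)}{\sigma^2(r)},\quad c(r):=\frac1{1+\eta(r)^2},\quad
G(r):=\int_0^r g,\quad \mu(r):=\exp\int_1^r\frac{c(s)}s\,ds,
\]
and $m:=\mu^{d-1}e^{-\beta G}$. The function $m$ is bounded near $0$, and
\begin{equation}\label{f.m}
\frac{m'}m=\frac{(d-1)\,c}r-\beta g,\qquad\text{so that}\qquad
\limsup_{r\to\infty}\frac{m'}m\le-\beta\e .
\end{equation}
Fix two exponents $\gamma,\alpha$, and then $R\ge1$, such that
\[
\max(\e',0)<\gamma,\qquad 2\gamma<\alpha<\beta\e,\qquad m'/m\le-\alpha\ \text{ on }[R,\infty[\,.
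\]
The letter $C$ denotes constants which may change from line to line. We have $|h|\le Ce^{\gamma r}$ and $\int_0^\infty e^{\alpha r}m\,dr<\infty$. For a function $k$ of $r$, set
\[
\overline k:=\int_0^\infty k\,m\,dr\ \Big/\int_0^\infty 2\beta\sigma^{-2}\,m\,dr .
\]

Introduce the clock $dA_t:=(2\beta)^{-1}\sigma^2(r_t)\,dt$, and let $\N$ be the martingale part of $\p$. Then $(\star)$ reads
\begin{equation}\label{f.sys}
\begin{gathered}
d\x_t=\beta h(r_t)\,\Theta_t\,dA_t,\qquad d\p_t=-\beta g(r_t)\,\Theta_t\,dA_t+d\N_t,\\
d\langle N^i,N^j\rangle_t=2\big[\theta^i_t\theta^j_t+c(r_t)(\delta_{ij}-\theta^i_t\theta^j_t)\big]\,dA_t .
\end{gathered}
\end{equation}
For $\Phi\in C^2(\R^d)$, It\^o's Formula is therefore
\begin{equation}\label{f.ito}
\Phi(\p_t)=\Phi(\p_0)+\int_0^t\D\Phi(\p_s)\,dA_s+\int_0^t\nabla\Phi(\p_s)\cdot d\N_s,
\end{equation}
where, off the origin,
\[
\D:=\partial_r^2+c\,(\Delta-\partial_r^2)-\beta g\,\partial_r
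=\partial_r^2+\frac{m'}m\,\partial_r+\frac c{r^2}\,\Delta_{\mathbb S^{d-1}} .
\]

\section{Asymptotic behaviour of the rescaled position}\label{sec.behav}

Until Section \ref{sec.main} we suppose that $\x_0$ and $\p_0$ are bounded.

\subsection{The auxiliary functions}

We use three kinds of spherical harmonics $Y$, with $\Delta_{\mathbb S^{d-1}}Y=-\lambda Y$:
\[
Y=1\quad(\lambda=0),\qquad Y=\theta^i\quad(\lambda=d-1),\qquad
Y=\theta^i\theta^j-\delta_{ij}/d\quad(\lambda=2d).
\]
For $d=1$ the third kind vanishes, and we discard it. In each case
\[
\D\big(u(r)Y(\Theta)\big)=\D_\lambda u(r)\,Y(\Theta),\qquad\text{with}\qquad
\D_\lambda u:=\frac{(mu')'}m-\frac{\lambda\,c\,u}{r^2}.
\]
The following is proved in Section \ref{sec.proof}.

\begin{prop}\label{pro.aux}
Let $(Y,\lambda)$ be as above, and let $k$ be continuous on $]0,\infty[$, with $|k|\le Ce^{\gamma r}$. If $Y=1$, suppose also that $\overline k=0$. Then there exists $u\in C^2(]0,\infty[)$ such that
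\begin{equation}\label{f.ode}
\D_\lambda u=-k,\qquad u(0+)=0,\qquad |u'|\le Ce^{\gamma r},
\end{equation}
and such that $\Phi(\p):=u(r)Y(\Theta)$, extended by $\Phi(0):=0$, satisfies \eqref{f.ito}, that is:
\begin{equation}\label{f.dec}
\int_0^t k(r_s)Y(\Theta_s)\,dA_s=\Phi(\p_0)-\Phi(\p_t)+\int_0^t\nabla\Phi(\p_s)\cdot d\N_s .
\end{equation}
\end{prop}

By \eqref{f.ode} we have $|u|\le C\min(r,1)\,e^{\gamma r}$, whence, off the origin,
\begin{equation}\label{f.Phi}
|\Phi|+|\nabla\Phi|\le Ce^{\gamma r}.
\end{equation}
Moreover $muu'$ vanishes at $0$ and at infinity, so that an integration by parts gives
\begin{equation}\label{f.energy}
\int_0^\infty\Big(u'^2+\frac{\lambda\,c\,u^2}{r^2}\Big)m\,dr=\int_0^\infty u\,k\,m\,dr .
\end{equation}
Applied to the difference of two solutions, this shows that the solution of \eqref{f.ode} is unique, and does not depend on the choice of $\gamma<\beta\e/2$.

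Let $\psi_\beta$ be the solution for $Y=\theta^i$ and $k=\beta h$, so that $\D_{d-1}\psi_\beta=-\beta h$. This is Equation (5) of [AF], and by uniqueness $\psi_\beta$ is the function so denoted there. Setting $F(\p):=\psi_\beta(r)\,\Theta$, we get from \eqref{f.sys} and \eqref{f.dec}:
\begin{equation}\label{f.x}
\x_t=\M_t+\x_0+F(\p_0)-F(\p_t),\qquad\text{with}\qquad
M^i_t:=\int_0^t\nabla F^i(\p_s)\cdot d\N_s .
\end{equation}

\subsection{Exponential moments of the radial process}

\begin{lem}\label{lem.mom}
As $t\to\infty$, we have
\[
\E\int_0^te^{\alpha r_s}\,dA_s=\mathcal O(t)\qquad\text{and}\qquad
\E\Big[\sup_{s\le t}e^{2\gamma r_s}\Big]=o(t).
\]
\end{lem}

\begin{pf}
The function $V(\p):=\cosh(\alpha r)$ is smooth on $\R^d$, and
\[
\D V=\alpha^2\cosh(\alpha r)+\alpha\,\frac{m'}m\,\sinh(\alpha r).
\]
By \eqref{f.m}, $\D V$ is bounded near $0$, and $\limsup_{r\to\infty}e^{-\alpha r}\D V\le\alpha(\alpha-\beta\e)/2<0$. Hence, for some $\kappa>0$, the function $\sigma^2\,(\D V+\kappa e^{\alpha r})$ is negative for large $r$, and so is bounded above. By \eqref{f.ito}, localisation and Fatou's Lemma, every stopping time $\tau\le t$ satisfies
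\[
\E\,V(\p_\tau)+\kappa\,\E\int_0^\tau e^{\alpha r_s}\,dA_s\le C(1+t).
\]
Taking $\tau=t$ gives the first claim. Let $S:=\sup_{s\le t}e^{\alpha r_s}$ and $K:=2C(1+t)$. Taking $\tau=t\wedge\inf\{s:e^{\alpha r_s}\ge y\}$ gives $\mathbb P(S\ge y)\le K/y$. With $\nu:=2\gamma/\alpha<1$, we conclude that
\[
\E[S^\nu]\le\int_0^\infty\nu y^{\nu-1}\min(1,K/y)\,dy=\frac{K^\nu}{1-\nu},
\]
which is $o(t)$.
\end{pf}

\subsection{Asymptotic study of the martingale $\M$}\label{sec.mart}

\subsubsection{Convergence of time averages}

\begin{lem}\label{lem.lln}
Let $k$ be continuous on $]0,\infty[$, with $|k|\le Ce^{2\gamma r}$. Then in $L^1$, as $t\to\infty$:
\[
\frac1t\int_0^tk(r_s)\,\theta^i_s\theta^j_s\,dA_s\longrightarrow\frac{\delta_{ij}}d\,\overline k,
\qquad\text{and}\qquad
\frac1t\int_0^tk(r_s)\,dA_s\longrightarrow\overline k .
\]
\end{lem}

\begin{pf}
The second limit follows from the first by summing over $i=j$. Suppose first that $k$ is bounded. Then $k_0:=k-2\beta\sigma^{-2}\,\overline k$ is bounded, and $\overline{k_0}=0$. As $2\beta\sigma^{-2}(r_s)\,dA_s=ds$, we have
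\[
\int_0^tk(r_s)\,\theta^i_s\theta^j_s\,dA_s-\frac{\delta_{ij}}d\,\overline k\,t
=\int_0^tk(r_s)\Big(\theta^i_s\theta^j_s-\frac{\delta_{ij}}d\Big)dA_s
+\frac{\delta_{ij}}d\int_0^tk_0(r_s)\,dA_s .
\]
Formula \eqref{f.dec} applies to both integrals on the right. By \eqref{f.Phi}, the martingale in \eqref{f.dec} has bracket at most $C\int_0^te^{2\gamma r_s}dA_s$, and $\Phi^2\le Ce^{2\gamma r}$. Hence both integrals are $\mathcal O(\sqrt t\,)$ in $L^2$, by Lemma \ref{lem.mom}. This settles the bounded case.

In general, set $k_n:=\max(-n,\min(k,n))$. Since $2\gamma<\alpha$, we have $|k-k_n|\le\delta_n\,e^{\alpha r}$ with $\delta_n\to0$. By Lemma \ref{lem.mom}, replacing $k$ by $k_n$ changes the time average by $\mathcal O(\delta_n)$ in $L^1$, uniformly in $t\ge1$. It changes $\overline k$ by $\mathcal O(\delta_n)$ too.
\end{pf}

\subsubsection{Convergence of the martingale}

Recall the martingale central limit theorem ([EK], Theorem 7.1.4), in the continuous case. {\it Let $\M^t$, for $t>0$, be continuous $\R^d$-valued local martingales started at $0$, and let $\Sigma\ge0$ be a constant. If $\langle M^{t,i},M^{t,j}\rangle_a\to\delta_{ij}\Sigma^2a$ in probability as $t\to\infty$, for all $i,j$ and $a\ge0$, then $\M^t$ converges in law to $\Sigma\,\mathcal B$ in $C(\R_+,\R^d)$.}

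\begin{prop}\label{pro.mart}
As $t\to\infty$, $t^{-1}\langle M^i,M^j\rangle_t$ converges in $L^1$ to $\delta_{ij}\Sigma_\beta^2$, where
\begin{equation}\label{f.Sigma}
\Sigma_\beta^2=\Big[d\int_0^\infty e^{-\beta G(r)}\mu(r)^{d-1}\sigma(r)^{-2}\,dr\Big]^{-1}
\int_0^\infty\psi_\beta(r)\,e^{-\beta G(r)}\mu(r)^{d-1}h(r)\,dr .
\end{equation}
This constant is positive unless $f\equiv0$. The process $(t^{-1/2}\M_{at})_{a\ge0}$ converges in law to $\Sigma_\beta\,\mathcal B$ in $C(\R_+,\R^d)$.
\end{prop}

\begin{pf}
We have $\partial_jF^i=\psi_\beta'\,\theta^i\theta^j+(\psi_\beta/r)(\delta_{ij}-\theta^i\theta^j)$. The two matrices appearing here are the orthogonal projections onto $\R\Theta$ and $\Theta^\perp$, so that \eqref{f.sys} gives
\[
d\langle M^i,M^j\rangle_t=2\Big[\psi_\beta'(r_t)^2\,\theta^i_t\theta^j_t
+\frac{c(r_t)\,\psi_\beta(r_t)^2}{r_t^2}\,(\delta_{ij}-\theta^i_t\theta^j_t)\Big]dA_t .
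\]
Both radial factors are at most $Ce^{2\gamma r}$. By Lemma \ref{lem.lln} and then \eqref{f.energy}, $t^{-1}\langle M^i,M^j\rangle_t$ converges in $L^1$ to
\[
\delta_{ij}\,\frac{\int_0^\infty\big(\psi_\beta'^2+(d-1)\,c\,\psi_\beta^2/r^2\big)\,m\,dr}{\beta d\int_0^\infty\sigma^{-2}m\,dr}
=\delta_{ij}\,\frac{\int_0^\infty\psi_\beta\,h\,m\,dr}{d\int_0^\infty\sigma^{-2}m\,dr}
=\delta_{ij}\,\Sigma_\beta^2 .
\]
The first fraction is positive unless $\psi_\beta\equiv0$, that is, unless $f\equiv0$. Finally, the theorem recalled above applies to $\M^t_a:=t^{-1/2}\M_{at}$.
\end{pf}

\subsection{Main result}\label{sec.main}

\begin{theo}\label{the.main}
Let $(\x_t,\p_t)$ solve $(\star)$, with continuous $f,b,\sigma,\eta$ satisfying $(\mathcal H)$. As $t\to\infty$, the process $(t^{-1/2}\x_{at})_{a\ge0}$ converges in law to $(\Sigma_\beta\mathcal B_a)_{a\ge0}$ in $C(\R_+,\R^d)$, for the topology of locally uniform convergence. Here $\mathcal B$ is a standard Brownian motion of $\R^d$, and $\Sigma_\beta$ is given by \eqref{f.Sigma}. The law of $(\x_0,\p_0)$ is arbitrary. In particular, any starting point is allowed, and $\p_0$ may follow the equilibrium law.
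\end{theo}

\begin{pf}
Suppose first that $(\x_0,\p_0)$ is bounded. By \eqref{f.x}, \eqref{f.Phi} and Lemma \ref{lem.mom}, for every $T>0$:
\begin{equation}\label{f.rem}
t^{-1}\,\E\Big[\sup_{a\le T}|\x_{at}-\M_{at}|^2\Big]\longrightarrow0 .
\end{equation}
The result then follows from Proposition \ref{pro.mart}. In general, condition on the event $\{|\x_0|+|\p_0|\le n\}$. As this event is determined at time $0$, the process still solves $(\star)$ under the conditional law. The limit does not depend on $n$, and the probability of the event goes to $1$ as $n\to\infty$.
\end{pf}

\begin{cor}\label{cor.main}
Under the same hypotheses, from any starting point, $t^{-1}\E|\x_t|^2\to d\,\Sigma_\beta^2$ as $t\to\infty$.
\end{cor}

\begin{pf}
By Proposition \ref{pro.mart}, $t^{-1}\E|\M_t|^2=t^{-1}\sum_i\E\langle M^i\rangle_t\to d\,\Sigma_\beta^2$. By \eqref{f.rem}, $\x_t-\M_t$ is $o(\sqrt t\,)$ in $L^2$.
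\end{pf}

\section{Proof of Proposition \ref{pro.aux}}\label{sec.proof}

\subsection{Constructing the solution for $Y=1$}

Using $\overline k=0$, define $u$ by $u(0)=0$ and
\[
u'(r):=\frac1{m(r)}\int_r^\infty k\,m=-\frac1{m(r)}\int_0^rk\,m .
\]
For $s\ge r\ge R$ we have $m(s)\le m(r)e^{-\alpha(s-r)}$, so the first expression is $\mathcal O(e^{\gamma r})$ on $[R,\infty[$. For $s\le r\le R$ we have $m(s)\le Cm(r)$, since $\mu$ increases, so the second expression is $\mathcal O(r)$ on $]0,R]$. Thus \eqref{f.ode} holds, and moreover $u'(0+)=0$.

\subsection{Constructing the solution for $Y\ne1$}

All we use here is that $\lambda\ge d-1$.

\subsubsection{A barrier}

Choose a continuous function $q\le\gamma$ on $\R_+$, equal to $-\gamma-\beta\max_{[0,R]}|g|$ on $[0,R]$ and to $\gamma$ on $[R+1,\infty[$. For a constant $K>0$, define $\Psi$ by
\[
\Psi(0)=0,\qquad\Psi'(r)=K\exp\int_0^rq .
\]
On $]0,R]$ the function $\Psi$ is concave, so that $r\Psi'\le\Psi$, and by \eqref{f.m}:
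\[
\D_\lambda\Psi=(q-\beta g)\,\Psi'+\frac c{r^2}\,\big[(d-1)\,r\Psi'-\lambda\Psi\big]\le-\gamma\Psi' .
\]
On $[R,\infty[$ we have $\D_\lambda\Psi\le(q+m'/m)\Psi'\le(\gamma-\alpha)\Psi'\le-\gamma\Psi'$ as well. Now $e^{-\gamma r}\exp\int_0^rq$ lies between two positive constants. Fixing $K$ large enough, we therefore have on $]0,\infty[$:
\begin{equation}\label{f.bar}
\D_\lambda\Psi<-|k|\qquad\text{and}\qquad0<\Psi\le C\min(r,1)\,e^{\gamma r}.
\end{equation}

\subsubsection{A solution below the barrier}

The solutions of the linear equation $\D_\lambda u=-k$ on $]0,\infty[$ form an affine plane $\mathcal S$. Let $I_n:=[1/n,n]$, for $n\ge2$. We claim that
\[
\text{if $u\in\mathcal S$ vanishes at both ends of $I_n$, then $|u|\le\Psi$ on $I_n$.}
\]
Otherwise one of the functions $z=\Psi\pm u$ would have a negative minimum inside $I_n$. At that point $z'=0$ and $z''\ge0$, so that $\D_\lambda z\ge0$, contradicting \eqref{f.bar}.

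The claim holds also with $0$ in place of $k$. A homogeneous solution vanishing at both ends of $I_n$ thus has all its multiples bounded by $\Psi$ on $I_n$, and must be zero. Hence the affine map $u\mapsto(u(1/n),u(n))$ from $\mathcal S$ to $\R^2$ is injective, and so bijective. It follows that the sets
\[
\mathcal S_n:=\{u\in\mathcal S:\ |u|\le\Psi\ \text{ on }I_n\}
\]
are compact and, by the claim, non-empty. As they decrease, they have a common element $u$. It satisfies $|u|\le\Psi$ on $]0,\infty[$, and in particular $u(0+)=0$.

\subsubsection{Estimate for $u'$}

Fix $r>0$, and set $\rho:=\min(r,1)$ and $J:=[r,r+\rho]$. By \eqref{f.m}, $m'/m\le C/\rho$ on $J$. Using also \eqref{f.bar} and the equation, we get on $J$, with constants independent of $r$:
\[
m\le C\,m(r),\qquad|u|\le C\rho\,e^{\gamma r},\qquad|(mu')'|\le C\rho^{-1}m(r)\,e^{\gamma r}.
\]
By the mean value theorem, $|u'(s)|\le Ce^{\gamma r}$ for some $s\in J$. Hence
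\[
m(r)\,|u'(r)|\le m(s)\,|u'(s)|+\int_J|(mu')'|\le C\,m(r)\,e^{\gamma r},
\]
which completes the proof of \eqref{f.ode}.

\subsection{It\^o's Formula across the origin}

It remains to check \eqref{f.ito} for $\Phi=uY$, which is continuous on $\R^d$ and of class $C^2$ off the origin.

If $d=1$, then $u''=\beta gu'-k$ is bounded near $0$. The function $\Phi$ is either the odd extension of $u$, or its even extension, in which case $u'(0+)=0$. So $\Phi$ has a locally Lipschitz derivative, and \eqref{f.ito} follows from the It\^o-Tanaka and occupation times formulas ([RY], Chapter VI, Section 1).

Let now $d\ge2$. We first show that
\begin{equation}\label{f.int}
\int_0^t\frac{dA_s}{r_s}<\infty\qquad\text{almost surely.}
\end{equation}
For $\delta>0$, the smooth function $v:=\sqrt{\delta+r^2}$ satisfies $\D v\ge(d-1)\,c/v-\beta|g|$. Applying \eqref{f.ito} to $v$ at time $\tau:=t\wedge\inf\{s:r_s\ge\ell\}$, we get
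\[
(d-1)\,\E\int_0^\tau\frac{c(r_s)\,dA_s}{\sqrt{\delta+r_s^2}}\le\ell+\beta\,\E\int_0^\tau|g(r_s)|\,dA_s<\infty .
\]
As $c$ has a positive minimum on $[0,\ell]$, letting $\delta\searrow0$ shows that $\int_0^\tau dA_s/r_s$ is almost surely finite. Since $\tau=t$ for $\ell$ large enough, \eqref{f.int} follows.

Take a smooth function $\chi$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty[$. Set $\chi_n(r):=\chi(nr)$ and $\Phi_n:=\chi_n\Phi\in C^2(\R^d)$, so that
\[
\D\Phi_n=\Big[-\chi_nk+2\chi_n'u'+\Big(\chi_n''+\frac{m'}m\,\chi_n'\Big)u\Big]\,Y .
\]
Uniformly in $n$ we have $|\chi_n'|\le C/r$ and $|\chi_n''|\le C/r^2$. On any fixed ball we have also $|u|\le Cr$, $|u'|\le C$ and $|m'/m|\le C/r$. Hence, on this ball and uniformly in $n$:
\[
|\nabla\Phi_n|\le C,\qquad|\D\Phi_n|\le C/r .
\]
Moreover $\Phi_n(0)=\Phi(0)$, and $\Phi_n=\Phi$ near any given $\p\ne0$ for large $n$. By \eqref{f.int} and dominated convergence, for ordinary and for stochastic integrals, Formula \eqref{f.ito} for $\Phi_n$ passes to the limit. This gives \eqref{f.dec}. $\;\diamond$

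\bigskip
\centerline{\bf REFERENCES}

\begin{description}
\item[{[A]}] Angst J. \ {\it Trends to equilibrium for a class of relativistic diffusions.} \ arXiv:1106.5867, 2011.

\item[{[AF]}] Angst J., Franchi J. \ {\it Central limit theorem for a class of relativistic diffusions.} \ J. Math. Phys., vol.~48, 083101, 2007; arXiv:math/0702481.

\item[{[B]}] Bhattacharya R.N. \ {\it On the functional central limit theorem and the law of the iterated logarithm for Markov processes.} \ Z. Wahrsch. Verw. Gebiete, vol.~60, p.~185--201, 1982.

\item[{[CCG]}] Cattiaux P., Chafa\"\i\ D., Guillin A. \ {\it Central limit theorems for additive functionals of ergodic Markov diffusions processes.} \ ALEA, vol.~9, 2012; arXiv:1104.2198.

\item[{[DH1]}] Dunkel J., H\"anggi P. \ {\it Theory of relativistic Brownian motion: the $(1+1)$-dimensional case.} \ Phys. Rev. E, vol.~71, 016124, 2005.

\item[{[DH2]}] Dunkel J., H\"anggi P. \ {\it Theory of relativistic Brownian motion: the $(1+3)$-dimensional case.} \ arXiv:cond-mat/0505532, 2005.

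\item[{[DMR]}] Debbasch F., Mallick K., Rivet J.P. \ {\it Relativistic Ornstein-Uhlenbeck process.} \ J. Stat. Phys., vol.~88, p.~945, 1997.

\item[{[DR]}] Debbasch F., Rivet J.P. \ {\it A diffusion equation from the relativistic Ornstein-Uhlenbeck process.} \ J. Stat. Phys., vol.~90, p.~1179, 1998.

\item[{[EK]}] Ethier S.N., Kurtz T.G. \ {\it Markov processes: characterization and convergence.} \ Wiley, New York, 1986.

\item[{[GL]}] Gordin M.I., Lif\v sic B.A. \ {\it The central limit theorem for stationary Markov processes.} \ Dokl. Akad. Nauk SSSR, vol.~239, p.~766--767, 1978.

\item[{[GM]}] Glynn P.W., Meyn S.P. \ {\it A Liapounov bound for solutions of the Poisson equation.} \ Ann. Probab., vol.~24, p.~916--931, 1996.

\item[{[MST]}] Mattingly J.C., Stuart A.M., Tretyakov M.V. \ {\it Convergence of numerical time-averaging and stationary measures via Poisson equations.} \ SIAM J. Numer. Anal., vol.~48, 2010; arXiv:0908.4450.

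\item[{[PW]}] Protter M.H., Weinberger H.F. \ {\it Maximum principles in differential equations.} \ Prentice-Hall, Englewood Cliffs, 1967.

\item[{[RY]}] Revuz D., Yor M. \ {\it Continuous martingales and Brownian motion.} \ Springer, Berlin, 1999.
\end{description}

\end{document}
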